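\documentclass[11pt, a4paper, twoside,leqno]{amsart}
\usepackage[centering, totalwidth = 380pt, totalheight = 600pt]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sub}{Sub}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\C}{\cat{C}}
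\newcommand{\Weil}{\cat{Weil}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\yon}{\mathbf y}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\uC}{\underline{\C}}

\begin{document}
\title{Tangent cocompletion of restriction categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18F40; Secondary: 18N60, 18B99}
\keywords{restriction categories, tangent categories, cocompletion, $\infty$-toposes}

\begin{abstract}
Garner and Lin proposed that tangent structure should pass from a restriction category to its cocompletion. We show that a small differential restriction category embeds in the partial maps of an $\infty$-topos with representable tangent structure if and only if it has negatives, and prove the same for every formally smooth tangent category. We also show that tangent spaces in such an $\infty$-topos are always infinite loop spaces, and vanish on hypercomplete objects.
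\end{abstract}
\maketitle

\section{Introduction}
Differential geometry is built from smooth maps which are only partially defined. Cockett and Lack \cite{CL} axiomatised the partiality through \emph{restriction categories}. Rosick\'y \cite{Ros}, and later Cockett and Cruttwell \cite{CC}, axiomatised the differentiation through \emph{tangent categories}. The two meet in the \emph{differential restriction categories} of \cite{CCG}, whose basic example consists of Euclidean spaces and smooth maps defined on open subsets. Such categories have few colimits. Garner and Lin \cite{GL} showed how to add them: the free cocompletion of a small restriction category is a category of partial maps in a presheaf topos. They suggested two continuations. The first, concerning joins, was taken up by Lin \cite{Lin}. The second was to show that tangent structure passes to the cocompletion.

This asks for two things at once, namely colimits which behave as in a topos, and a tangent bundle for every object. The known constructions give up one or the other. In synthetic differential geometry one passes from the topos to its microlinear objects \cite{MR,CC}, and among diffeological spaces Blohmann \cite{Blo} passes to the elastic ones. The closest result to ours is Garner's theorem \cite{Gar} that every small tangent category embeds in a cocomplete cartesian closed category whose tangent functor is \emph{representable}, that is, of the form $(-)^D$. That category is a topos only in trivial cases (Remark~\ref{onetopos}).

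In this paper we show that both things can be had in an $\infty$-topos. Our main result (Theorem~\ref{embed}) is that a small \emph{formally smooth} tangent category has a full tangent embedding into an $\infty$-topos with representable tangent structure if and only if it has negatives. The hypothesis covers every Cartesian differential category and every differential restriction category, with no assumption of scalars or divisibility, as well as smooth manifolds and smooth affine schemes over any ring. The embedding respects partial maps, and the $\infty$-topos is a thickening of the cocompletion of Garner and Lin (Theorem~\ref{partial}). The necessity of negatives comes from a general fact (Theorem~\ref{deloop}): in an $\infty$-topos, the tangent axioms force $D$ to be an infinite suspension.

We do not claim a tangent structure on the ordinary presheaf category itself. We also leave open which tangent categories with negatives, other than the formally smooth ones, admit such an embedding.

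Several ideas come from elsewhere. We use Leung's description of tangent structures \cite{Leu}, its $\infty$-categorical form due to Bauer, Burke and Ching \cite{BBC}, and Garner's enrichment \cite{Gar}. Our way of linearising is related to the differential modality of Garner and Lemay \cite{GLe}. The gluing condition we impose is modelled on those of derived deformation theory \cite{SAG,GR}. To show that it defines an $\infty$-topos, we adapt W\"arn's zigzag construction \cite{Warn} and apply a criterion of Anel, Biedermann, Finster and Joyal \cite{ABFJ}. For related exactness results, see Hoyois \cite{Hoy} on parametrised objects and Blans and Heuts \cite{BH} on spectral Lie algebras. The desuspension of $D$ uses arguments of Ganea \cite{Gan} and Gray \cite{Gray} for co-H-spaces.

Section~\ref{sec2} recalls the background and defines formal smoothness. In section~\ref{sec3}, we study an arbitrary tangent $\infty$-topos and show that it has negatives. In section~\ref{sec4}, we construct a particular one, $\B$, which contains the hom-objects of a formally smooth tangent category with negatives. Finally, in section~\ref{sec5}, we take presheaves internal to $\B$ and prove the embedding theorems.

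\section{Tangent category preliminaries}\label{sec2}
We follow \cite{HTT,HA} for $\infty$-categories, and write $\Sp$ for the $\infty$-category of spaces.

\subsection{Tangent categories and tangent \texorpdfstring{$\M$}{M}-categories}
Let $W_n$ be the rig $\NN[x_1,\dots,x_n]/(x_ix_j)_{i\le j}$, and let $\Weil$ be the category of finite tensor products of the $W_n$ and rig homomorphisms. It has $\otimes$ as coproduct and $\NN$ as zero object. We write $\mm_W$ for the augmentation ideal of $W$. The \emph{tangent pullbacks} are the squares
\begin{equation}\label{tanpb}
\begin{tikzcd}[column sep=small]
W\otimes W_{m+n}\ar[r]\ar[d] & W\otimes W_m\ar[d] && W_2\ar[r,"v"]\ar[d] & W_1\otimes W_1\ar[d,"y\mapsto 0"]\\
W\otimes W_n\ar[r] & W && \NN\ar[r] & W_1
\end{tikzcd}
\end{equation}
where $x,y$ generate $W_1\otimes W_1$, and $v(x_1)=xy$, $v(x_2)=y$.

By \cite{Leu}, a tangent structure on a category $\C$ is an action $(W,M)\mapsto T^WM$ of $(\Weil,\otimes)$ which preserves the tangent pullbacks for each $M$. A \emph{tangent functor} is a map of actions, with invertible constraints \cite{Gar}. We put $T=T^{W_1}$. For $f\colon N\to M$, the lifts of $f$ to $TM$ form a commutative monoid, and $\C$ \emph{has negatives} when all these monoids are groups.

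An \emph{$\M$-category} is a category with a class $\M$ of monics which contains the isomorphisms and is closed under composition and pullback. Taking partial maps identifies $\M$-categories with split restriction categories \cite[Theorem~3.4]{CL}. We write $\Sub_\M(N)$ for the set of $\M$-subobjects of $N$.

\begin{Defn}
A \emph{tangent $\M$-category} is an $\M$-category with a tangent structure such that the naturality square of each projection $T^W\Rightarrow 1$ at each $m\in\M$ is a pullback.
\end{Defn}

By pasting pullbacks, each $T^W$ is then an $\M$-functor and each structural transformation is $\M$-cartesian. So these correspond to the split tangent restriction categories; see \cite{CC,Lan}.

\subsection{Formal smoothness}
A \emph{Weil set} is a functor $X\colon\Weil\to\cat{Set}$, and it is \emph{connected} if $X(\NN)$ is a point. Since $\NN$ is terminal, every Weil set is the coproduct of connected \emph{components}, indexed by $X(\NN)$. The representables $\yon W=\Weil(W,-)$ are connected and satisfy
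$$\yon W\times\yon W'=\yon(W\otimes W'),\qquad X^{\yon W}=X(W\otimes -).$$
Garner \cite[Theorem~20]{Gar} shows that a tangent category $\C$ is enriched in Weil sets, with
$$\uC(N,M)(W)=\C(N,T^WM),$$
and that $T^WM$ is the power of $M$ by $\yon W$.

\begin{Defn}
For a commutative monoid $V$, let $\wh V$ be the Weil set $W\mapsto V\otimes_\NN\mm_W$. A Weil set is \emph{formally smooth} if each of its components is isomorphic to some $\wh V$. A tangent category $\C$ is \emph{formally smooth} if each $\uC(N,M)$ is so.
\end{Defn}

The monoid $V$ belonging to $f\colon N\to M$ is necessarily the monoid of lifts of $f$ to $TM$. It is therefore a group if $\C$ has negatives.

\begin{Exs}\label{examples}
\begin{enumerate}[label=(\arabic*)]
\item Let $\cat X$ be a differential restriction category, and let $\C$ consist of the total maps in the splitting of its restriction idempotents. This is a tangent $\M$-category \cite[\S6]{CC}. The object $T^W(A,e)$ has one copy of $A$ for each monomial of $W$, the copy for the monomial $1$ being restricted by $e$, and maps of $\Weil$ act by their matrices. So each component of $\uC((B,e'),(A,e))$ is $\wh V$, where $V=\{g\colon B\to A\mid\bar g=e'\}$. Cartesian differential categories are the case where all maps are total.
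\item Smooth manifolds and open embeddings form a formally smooth tangent $\M$-category. Indeed, the exponential map of a Riemannian metric on $M$ gives isomorphisms $T^WM\cong TM\otimes\mm_W$ over $M$, natural in $W$.
\item Smooth affine schemes over a ring are formally smooth in the same way. Here one identifies the formal neighbourhood of the diagonal with that of the zero section of $TM$.
\end{enumerate}
\end{Exs}

\subsection{Tangent \texorpdfstring{$\infty$}{infinity}-toposes}
\begin{Defn}
A \emph{tangent $\infty$-topos} is an $\infty$-topos $\E$ with a functor $\Weil^\op\to\E$, $W\mapsto D_W$, which preserves finite products and takes the tangent pullbacks to pushouts. We put $T^WX=X^{D_W}$.
\end{Defn}

Thus our tangent $\infty$-toposes are always representable. The functors $T^W$ form an action of $\Weil$ which preserves the tangent pullbacks at every object, so $\E$ is a tangent $\infty$-category in the sense of \cite{BBC}. The definitions of tangent functor, $\M$-category and tangent $\M$-category carry over unchanged.

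\section{Tangent spaces in an \texorpdfstring{$\infty$}{infinity}-topos}\label{sec3}
Before building a tangent $\infty$-topos, we ask what one must look like. Fix such an $\E$, and put $D=D_{W_1}$ and $D(n)=D_{W_n}$. These objects are pointed by the augmentations, and $D(2)\simeq D\vee D$. The map $W_2\to W_1$ sending both generators to $x_1$ induces a comultiplication $\delta\colon D\to D\vee D$, whose composite with $D\vee D\to D\times D$ is the diagonal. For a pointed object $Y$, the \emph{tangent space} of $Y$ is $\Map_*(D,Y)$, with addition induced by $\delta$. All maps and homotopies in this section are pointed.

\begin{Lemma}\label{ganea}
$D$ is a retract of $\Sigma\Omega D$.
\end{Lemma}
\begin{proof}
Pull back the pushout $D\vee D=D\amalg_1D$ along the diagonal $D\to D\times D$. Each copy of $D$ pulls back to $1$, and the base point pulls back to $\Omega D$. As colimits are universal, the result is $\Sigma\Omega D\to D$. The lift $\delta$ of the diagonal gives a section.
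\end{proof}

\begin{Lemma}\label{smash}
There is an equivalence $\mu\colon D\wedge D\to D$ such that $\delta\mu\simeq(\mu\vee\mu)(D\wedge\delta)$.
\end{Lemma}
\begin{proof}
Define $\ell_n\colon W_n\to W_1\otimes W_n$ by $x_i\mapsto x_1\otimes x_i$. Its composites with the two projections factor through $\NN$, so it induces $\mu_n\colon D\wedge D(n)\to D(n)$. The $\ell_n$, and hence the $\mu_n$, are natural for all homomorphisms $W_n\to W_m$. Put $\mu=\mu_1$. Naturality for the two inclusions $D\to D(2)$ identifies $\mu_2$ with $\mu\vee\mu$, and naturality for $\delta$ then gives the stated homotopy.

The right square of \eqref{tanpb} says that $v$ induces an equivalence $(D\times D)/(D\times 0)\simeq D\vee D$. It carries $0\times D$ identically onto the second summand. Collapsing this summand gives an equivalence $D\wedge D\simeq D$, which is $\mu$ because $v(x_1)=xy$.
\end{proof}

\begin{Lemma}\label{gray}
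$D\wedge D$ is a suspension.
\end{Lemma}
\begin{proof}
Put $P=\Omega D$, and let $e$ be the composite $\Sigma P\to D\to\Sigma P$ from Lemma~\ref{ganea}. Then $D$ is the telescope of $e$, that is, the colimit of its iterates. Likewise $D\wedge D$ is the telescope of $e\wedge e=(e\wedge1)(1\wedge e)$.

Let $Q=\Sigma P\wedge P$. There are equivalences $\alpha,\beta\colon\Sigma Q\to\Sigma P\wedge\Sigma P$, which place the outer suspension coordinate in the second and in the first factor respectively. Both $\alpha^{-1}(e\wedge1)\alpha$ and $\beta^{-1}(1\wedge e)\beta$ are suspensions of self-maps of $Q$. The map $\beta^{-1}\alpha$ is induced by the symmetry of $S^1\wedge S^1$, which is homotopic to the suspension of a reflection of $S^1$. So $\beta^{-1}\alpha$ and its inverse are suspensions too. Therefore $\alpha^{-1}(e\wedge e)\alpha\simeq\Sigma\theta$ for some $\theta\colon Q\to Q$, and $D\wedge D$ is the suspension of the telescope of $\theta$.
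\end{proof}

\begin{Thm}[Delooping of tangent spaces]\label{deloop}
In any tangent $\infty$-topos there are pointed objects $E_0=D,E_1,E_2,\dots$ and equivalences $E_n\simeq\Sigma E_{n+1}$, under which $\delta$ is the pinch map of $\Sigma E_1$. Consequently:
\begin{enumerate}[label=(\arabic*)]
\item every tangent space is the zeroth space of a spectrum, and its addition is loop composition;
\item $D$ is $\infty$-connective, and $TX\to X$ is an equivalence for every hypercomplete object $X$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Lemmas~\ref{smash} and \ref{gray}, $D\simeq\Sigma E$ for some $E$. Put $E_n=E^{\wedge n}\wedge D$. Then
$$\Sigma E_{n+1}\simeq E^{\wedge n}\wedge\Sigma E\wedge D\simeq E^{\wedge n}\wedge D\wedge D\simeq E_n,$$
where the last step uses $\mu$. For $n=0$, Lemma~\ref{smash} shows that this equivalence carries $\Sigma E\wedge\delta$ to $\delta$. On $\Sigma E\wedge D$, the pinch map and $\Sigma E\wedge\delta$ are counital and satisfy the interchange law. So they are homotopic by the Eckmann--Hilton argument.

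For (1), take the spectrum with spaces $\Map_*(E_n,Y)$. For (2), $D$ is an $n$-fold suspension, hence $n$-connective, for every $n$. So each projection $Z\times D\to Z$ is $\infty$-connective, and induces an equivalence on maps into a hypercomplete $X$.
\end{proof}

\begin{Cor}\label{negatives}
A tangent category with a fully faithful tangent functor $\iota$ to a tangent $\infty$-topos has negatives.
\end{Cor}
\begin{proof}
The monoid of lifts of $f\colon N\to M$ to $TM$ is $\pi_0$ of the tangent space of $(\iota M)^{\iota N}$ at the point $\iota f$.
\end{proof}

\begin{Rk}\label{onetopos}
In an ordinary topos with representable tangent structure, the pullback in Lemma~\ref{ganea} is terminal, so that $D=1$. By Theorem~\ref{deloop}, the same holds in a hypercomplete $\infty$-topos. Any non-trivial example must therefore fail to be hypercomplete.
\end{Rk}

\section{An \texorpdfstring{$\infty$}{infinity}-topos of formal spaces}\label{sec4}
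We now construct a tangent $\infty$-topos which contains the Weil sets $\wh V$ for abelian groups $V$. The maps between these are Taylor expansions without denominators, as in the Fa\`a di Bruno construction \cite{CS}, and need not be power series. So we cannot use ordinary rings as test objects. Instead we use the algebraic theory which the $\wh V$ themselves form.

Fix an uncountable regular cardinal $\kappa$. In this section, Weil sets have values of cardinality less than $\kappa$, and $\cat A$ is the category of abelian groups of cardinality less than $\kappa$.

\subsection{Formal algebras}
\begin{Lemma}\label{dist}
There is a functor $\Dist$ from Weil sets to cocommutative coalgebras in $\cat A$ which preserves finite products and satisfies
$$\Hom(\Dist X,V)\cong V\times\Nat(X,\wh V),$$
naturally in connected $X$ and in $V\in\cat A$.
\end{Lemma}
\begin{proof}
The dual $\Hom_\NN(W,\mathbb Z)$ is a cocommutative coalgebra, and dualising takes tensor products to tensor products, which are the products of coalgebras. Let $\Dist$ be the extension of this functor by colimits along $\yon$. Colimits of coalgebras are formed on underlying groups, and on both sides products preserve colimits in each variable. So $\Dist$ preserves finite products. As a functor to abelian groups, its right adjoint sends $V$ to the Weil set $W\mapsto V\otimes W=V\times\wh V(W)$. Finally, a map from a connected Weil set to the constant one at $V$ is an element of $V$.
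\end{proof}

Let $\cat F$ be the full subcategory of Weil sets on the $\wh V$ with $V\in\cat A$. It is closed under finite products.

\begin{Defn}
A \emph{formal algebra} is a functor $A\colon\cat F\to\Sp$ preserving finite products. A map of formal algebras is \emph{surjective} if each of its components is surjective on $\pi_0$. For a connected Weil set $X$, we write $A_X$ for the formal algebra $\Nat(X,-)$.
\end{Defn}

We recall some facts from \cite[\S5.5.8]{HTT}. Formal algebras form a presentable $\infty$-category, in which limits, sifted colimits and truncations $\tau_{\le n}$ are pointwise. It is generated under sifted colimits by the \emph{free} algebras $A_{\wh V}$, and $\Map(A_{\wh V},A)=A(\wh V)$. A functor from the free algebras to a cocomplete $\infty$-category has a left Kan extension preserving sifted colimits. This extension preserves all colimits if the functor preserves finite coproducts. Note that $O=A_1$ is a zero object.

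Let $\V$ be the stable $\infty$-category of additive functors from $\cat A$ to spectra, with the pointwise $t$-structure. Its connective objects are the product-preserving functors $\cat A\to\Sp$. It has a symmetric monoidal structure, cocontinuous in each variable, for which the functor $h\colon\cat A^\op\to\V$, $h(V)=\Hom(V,-)$, is symmetric monoidal \cite[\S4.8]{HA}. Tensor products of connective objects are connective. For a formal algebra $A$, let $\mm_A\in\V$ be the connective object $V\mapsto A(\wh V)$.

\begin{Prop}\label{U}
There is a colimit-preserving functor $U$ from formal algebras to commutative algebras in $\V$, whose underlying object is naturally $UA\simeq h(\mathbb Z)\oplus\mm_A$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item $U$ is conservative, and $f$ is surjective if and only if the fibre of $Uf$ is connective;
\item a square whose cospan has a surjective leg is a pullback if and only if its image in $\V$ is a pullback;
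\item $A_X\amalg A_Y\simeq A_{X\times Y}$ for all connected Weil sets $X$ and $Y$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $UA_{\wh V}=h(\Dist\wh V)$. This preserves finite coproducts by Lemma~\ref{dist}, so its left Kan extension preserves colimits. The formula for $UA$ holds for free algebras by the same lemma, and both sides preserve sifted colimits. Statement (1) follows, since every object of $\cat F$ is some $\wh V$. So does (2), since a pullback of connective spectra along a map surjective on $\pi_0$ is connective.

For (3), the Kan extension gives a natural algebra map $UA_X\to h(\Dist X)$. On underlying objects it is the bijection of Lemma~\ref{dist}, so it is an equivalence. Hence $U$ takes $A_X\amalg A_Y\to A_{X\times Y}$ to the equivalence $h(\Dist X)\otimes h(\Dist Y)\to h(\Dist(X\times Y))$, and we apply (1).
\end{proof}

In particular, $U$ takes pushouts to relative tensor products. It follows from (1) that surjections are stable under cobase change.

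\subsection{Gluing squares}
Choose a small full subcategory $\A$ of formal algebras which contains every $A_X$ and is closed under pushouts, pullbacks and truncations. Let $\A^{\mathrm{tr}}$ consist of the objects which are $n$-truncated for some $n$, and put $\mathcal P=\Fun(\A^{\mathrm{tr}},\Sp)$. For $R\in\A$, let $\Spec R=\Map(R,-)\in\mathcal P$. The functor $\Spec$ takes finite colimits to finite limits.

\begin{Lemma}\label{tower}
Suppose $R\to\cdots\to S^1\to S^0$ is a tower in $\A$, and that the connectivity of the fibre of $UR\to US^n$ tends to infinity. Then $\colim_n\Spec S^n\simeq\Spec R$. In particular, $\Spec$ is fully faithful on $\A$.
\end{Lemma}
\begin{proof}
For fixed $k$, the map $\tau_{\le k}R\to\tau_{\le k}S^n$ is an equivalence for all large $n$, which gives the first claim. Applying it to the Postnikov tower gives $\Map(\Spec R,\Spec A)\simeq\lim_n\Map(A,\tau_{\le n}R)\simeq\Map(A,R)$.
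\end{proof}

\begin{Defn}
A \emph{gluing square} is a pullback in $\A$ of a cospan $R_1\to R_0\leftarrow R_2$ with at least one surjective leg. Writing $R$ for the pullback, the \emph{gluing map} of the square is
$$u\colon P(R_\bullet)=\Spec R_1\amalg_{\Spec R_0}\Spec R_2\longrightarrow\Spec R,$$
where the pushout is taken in $\mathcal P$. We write $\B$ for the full subcategory of $\mathcal P$ on the objects local for all gluing maps.
\end{Defn}

Let $\LL$ be the smallest class of maps in $\mathcal P$ which contains the gluing maps and the equivalences, and is closed under composition and under colimits in the arrow category. It is then closed under cobase change and countable composition. We use two results of \cite{ABFJ}, namely the description of the acyclic class generated by a set of maps and the recognition theorem for left exact modalities. They hold for any set of generating maps, and here they read as follows.
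\begin{enumerate}[label=(\alph*)]
\item If each base change of a gluing map along a map from a representable lies in $\LL$, then $\LL$ is stable under base change.
\item If moreover the diagonal of each gluing map lies in $\LL$, then the reflection $\mathcal P\to\B$ is left exact.
\end{enumerate}
The next two lemmas supply the hypotheses.

\begin{Lemma}\label{basechange}
For a gluing square with pullback $R$, and any $R\to S$ in $\A$, the cospan $S\amalg_RR_\bullet$ has pullback $S$. Its gluing map is the base change of $u$ along $\Spec S\to\Spec R$.
\end{Lemma}
\begin{proof}
The new cospan has a surjective leg. The image of the new square under $U$ is obtained from that of the old one by the exact functor $US\otimes_{UR}(-)$, so Proposition~\ref{U}(2) gives the first claim. The second holds because $\Spec$ takes pushouts to pullbacks and colimits in $\mathcal P$ are universal.
\end{proof}

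\begin{Lemma}\label{zigzag}
Suppose given a gluing square, an index $j\in\{1,2\}$, and a retraction $R_j\to R$ of the map $R\to R_j$. Then the resulting section $\Spec R\to\Spec R_j\to P(R_\bullet)$ of $u$ lies in $\LL$.
\end{Lemma}
\begin{proof}
Number the legs so that $R_1\to R_0$ is surjective. For $i\in\{1,2\}$, write $i'$ for the other index. By an \emph{$i$-stage} we mean a map of cospans $R_\bullet\to S_\bullet$ in $\A$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $S_1\to S_0$ is surjective, and $R\to S_1\times_{S_0}S_2$ is an equivalence;
\item $S_i\amalg_{R_i}R_0\to S_0$ is an equivalence;
\item $R_i\to S_i$ is surjective.
\end{enumerate}
The retraction gives a $j$-stage $S^0_\bullet$, with $S^0_j=R$ and $S^0_0=S^0_{j'}=R\amalg_{R_j}R_0$. For this stage, $P(S^0_\bullet)=\Spec R$, and $P(S^0_\bullet)\to P(R_\bullet)$ is the section in question.

Consider any $i$-stage, and let $K_l$ be the fibre of $UR_l\to US_l$ for $l=0,1,2$. By (S1) and Proposition~\ref{U}(2), the cospan $K_1\to K_0\leftarrow K_2$ has pullback zero. So $K_{i'}$ is the cofibre of $K_i\to K_0$. By (S2) we therefore have
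\begin{equation}\label{fibres}
K_0\simeq K_i\otimes_{UR_i}UR_0,\qquad K_{i'}\simeq K_i\otimes_{UR_i}Q_i,
\end{equation}
where $Q_i$ is the cofibre of $UR_i\to UR_0$. Here $Q_2$ is connective and $Q_1$ is $1$-connective. So if $K_i$ is $n$-connective, then so are $K_0$ and $K_{i'}$, and $K_{i'}$ is $(n+1)$-connective when $i=1$. In particular, (S3) implies that all three maps $R_l\to S_l$ are surjective.

We now factor the given stage as $R_\bullet\to S'_\bullet\to S_\bullet$ by putting
$$S'_{i'}=S_{i'},\qquad S'_0=S_{i'}\amalg_{R_{i'}}R_0,\qquad S'_i=S_i\times_{S_0}S'_0.$$
We claim that $S'_\bullet$ is an $i'$-stage. The leg $S'_1\to S'_0$ is a base change of $S_1\to S_0$ if $i=1$, and a cobase change of $R_1\to R_0$ if $i=2$, so it is surjective. The cospans $S'_\bullet$ and $S_\bullet$ have the same pullback by pasting. This proves (S1). Condition (S2) holds by construction, and (S3) was shown above.

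The map $S'_0\to S_0$ is surjective, since $R_0\to S_0$ factors through it. So the square defining $S'_i$ is a gluing square. Since
$$P(S_\bullet)\simeq\bigl(\Spec S_i\amalg_{\Spec S_0}\Spec S'_0\bigr)\amalg_{\Spec S'_0}\Spec S'_{i'},$$
the map $P(S_\bullet)\to P(S'_\bullet)$ is a cobase change of the gluing map of that square. Hence it lies in $\LL$.

Iterating gives a tower of stages $R_\bullet\to\cdots\to S^1_\bullet\to S^0_\bullet$. Each step leaves $K_{i'}$ unchanged, so by \eqref{fibres} the connectivity of the fibres increases by at least one every two steps. By Lemma~\ref{tower}, $\colim_nP(S^n_\bullet)\simeq P(R_\bullet)$. The section is therefore a countable composite of maps in $\LL$.
\end{proof}

\begin{Prop}\label{base}
The $\infty$-category $\B$ is a tangent $\infty$-topos, with $D_W=\Spec A_{\yon W}$. It contains each $\Spec A$ and each constant functor, and it is closed under coproducts in $\mathcal P$.
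\end{Prop}
\begin{proof}
By Lemma~\ref{basechange} and (a), $\LL$ is stable under base change. Let $u\colon P\to X=\Spec R$ be a gluing map. By universality of colimits, its diagonal is the pushout, in the arrow category, of the three graphs
$$\Spec R_l\to\Spec R_l\times_XP\qquad(l=0,1,2).$$
For $l=1,2$, Lemma~\ref{basechange} identifies the codomain with $P(R_l\amalg_RR_\bullet)$. The graph is then the section given by the codiagonal $R_l\amalg_RR_l\to R_l$, so it lies in $\LL$ by Lemma~\ref{zigzag}. The graph for $l=0$ is a base change of that for $l=1$. So the diagonal of $u$ lies in $\LL$, and by (b), $\B$ is an $\infty$-topos.

Each $\Spec A$ is local because $\Spec$ is fully faithful. By Lemma~\ref{tower}, each $\Spec R$ is a sequential colimit of representables. So $\Map(\Spec R,-)$ preserves coproducts, and sends the constant functor at a space $K$ to $K$. As coproducts of spaces commute with pullbacks, coproducts of local objects are local, and so are constants.

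The functor $W\mapsto D_W$ preserves finite products by Proposition~\ref{U}(3). We have $A_{\yon W}(\wh V)=V\otimes\mm_W$, and inspecting monomials shows that each square in \eqref{tanpb} gives a gluing square. By the definition of $\B$, the functor $\Spec$ takes gluing squares to pushouts in $\B$.
\end{proof}

Since $O$ is a zero object of $\A^{\mathrm{tr}}$, the global sections functor $\Gamma\colon\B\to\Sp$ is evaluation at $O$, and the constant functor is both its left and its right adjoint.

\subsection{Realising Weil sets}
For a Weil set $X$ with components $X_x$, define
$$\rho X=\coprod_{x\in X(\NN)}\Spec A_{X_x}\ \in\B.$$
This functor preserves coproducts, and by Proposition~\ref{U}(3) it preserves finite products. We have $\rho(\yon W)=D_W$, and $\Gamma\rho X=X(\NN)$ since $O$ is terminal.

\begin{Prop}\label{powers}
If $X$ is a coproduct of objects of $\cat F$, then the canonical map $\rho(X^{\yon W})\to(\rho X)^{D_W}$ is an equivalence.
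\end{Prop}
\begin{proof}
For $X=\coprod_i\wh V_i$ and any formal algebra $A$, put
$$X[A]=\coprod_iA(\wh V_i)=\coprod_i\Map(A_{\wh V_i},A).$$
This preserves sifted colimits in $A$. It equals $\Map(\Spec A,\rho X)$ for $A\in\A$, and $\Nat(Y,X)$ for $A=A_Y$. The Weil set $X^{\yon W}$ is again a coproduct of objects of $\cat F$, since $\wh V^{\yon W}$ is a coproduct of copies of $\wh{V\otimes W}$ indexed by $V\otimes\mm_W$.

Let $Z$ be a component of $X^{\yon W}$. Evaluation $Z\times\yon W\to X$ lands in one component $\wh V_i$, and so gives a map $A_{\wh V_i}\to A_{Z\times\yon W}\simeq A_Z\amalg A_{\yon W}$. These maps induce
$$X^{\yon W}[A]\longrightarrow X[A\amalg A_{\yon W}],$$
naturally in all formal algebras $A$. For $A\in\A^{\mathrm{tr}}$, this is the component at $A$ of the canonical map. Both sides preserve sifted colimits, so it suffices to treat $A=A_Y$ with $Y\in\cat F$. In that case the map is the bijection $\Nat(Y,X^{\yon W})\to\Nat(Y\times\yon W,X)$.
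\end{proof}

\section{Cocompletion of tangent restriction categories}\label{sec5}
Let $\C$ be a small tangent category, and choose $\kappa$ greater than the number of its morphisms. Applying $\rho$ to its hom-objects makes $\C$ a category in $\B$. Our cocompletion will be the $\infty$-topos of presheaves on this internal category.

\subsection{Internal presheaves}
We recall the construction in the form we need; see \cite{Mar} for the general theory. Let $\CC$ be the simplicial object of $\B$ obtained by applying $\rho$ to the nerve of $\uC$, so that
$$\CC_n=\coprod_{N_0,\dots,N_n}\rho\uC(N_0,N_1)\times\cdots\times\rho\uC(N_{n-1},N_n).$$
A simplicial object $F$ over $\CC$ is a \emph{right fibration} if the last vertex induces equivalences $F_n\to\CC_n\times_{\CC_0}F_0$. Let $\E(\C)$ be the $\infty$-category of right fibrations. We write $F(N)\in\B$ for the fibre of $F_0$ over $N$, and put $\pi^*B=B\times\CC$ for $B\in\B$.

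\begin{Lemma}\label{internal}
$\E(\C)$ is a tangent $\infty$-topos, with representing objects $\pi^*D_W$. The functors $F\mapsto F(N)$ preserve limits and are jointly conservative, and $F^{\pi^*B}(N)\simeq F(N)^B$.
\end{Lemma}
\begin{proof}
Both sides of the defining equivalence, regarded as functors to $\B/\CC_n$, preserve limits and colimits. So $\E(\C)$ is presentable, and closed under limits and colimits in the $\infty$-topos $\Fun(\Delta^\op,\B)/\CC$. It is therefore an $\infty$-topos. The functor $\pi^*$ preserves finite limits and colimits, which gives the tangent structure. In the slice, $F^{\pi^*B}$ has $n$-simplices $F_n^B\times_{\CC_n^B}\CC_n$. This is a right fibration whose fibre over $N$ is $F(N)^B$. The other claims are immediate from the definition.
\end{proof}

Let $\cat P$ be the ordinary category of enriched presheaves on $\uC$ with values in Weil sets, of the size fixed in section~\ref{sec4}. Each $G\in\cat P$ has a bar construction, whose Weil set of $n$-simplices is
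$$\coprod_{N_0,\dots,N_n}\uC(N_0,N_1)\times\cdots\times\uC(N_{n-1},N_n)\times G(N_n).$$
As $\rho$ preserves coproducts and finite products, it takes this to a right fibration $\rho_\C G$ with $(\rho_\C G)(N)=\rho(G(N))$. We define
$$\iota\colon\C\to\E(\C),\qquad\iota M=\rho_\C\,\uC(-,M).$$

\begin{Lemma}\label{yoneda}
Evaluation at $1_M$ is an equivalence $\Map(\iota M,F)\to\Gamma F(M)$.
\end{Lemma}
\begin{proof}
The simplicial object $\iota M$ is the fibre over $M$ of the last vertex map $\CC_{\bullet+1}\to\CC_0$. Given $x\in\Gamma F(M)$, let $F/x$ be the fibre over $x$ of $F_{\bullet+1}\to F_0$. Since $F$ is a right fibration, $F/x\to\iota M$ is an equivalence. The last face map then gives $\Phi(x)\colon\iota M\simeq F/x\to F$, naturally in $x$ and $F$.

The vertex $1_M$ corresponds to the degenerate edge at $x$, so evaluating $\Phi(x)$ at $1_M$ returns $x$. The other composite is a natural endomorphism of $\Map(\iota M,-)$, and so is determined by $\Phi(1_M)\colon\iota M\to\iota M$. This is the identity by the unit law of $\uC$.
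\end{proof}

\subsection{The embedding theorem}
We can now prove our main result.

\begin{Thm}[Embedding in a tangent $\infty$-topos]\label{embed}
For a small formally smooth tangent category $\C$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\C$ has negatives;
\item $\C$ has a fully faithful tangent functor to a tangent $\infty$-topos.
\end{enumerate}
When they hold, $\iota\colon\C\to\E(\C)$ is such a functor. It preserves those finite products which every $T^W$ preserves, and $\E(\C)$ is generated under colimits by the objects $\iota N\times\pi^*\Spec A$.
\end{Thm}
\begin{proof}
Corollary~\ref{negatives} shows that (2) implies (1). Conversely, suppose $\C$ has negatives. By Lemma~\ref{yoneda},
$$\Map(\iota N,\iota M)\simeq\Gamma\rho\uC(N,M)=\C(N,M),$$
so $\iota$ is fully faithful.

The category $\Weil$ acts on $\cat P$ by the pointwise powers $G\mapsto G^{\yon W}$. The enriched Yoneda embedding $\C\to\cat P$ preserves powers, and so is a map of actions. The functor $\rho_\C$ preserves finite products, and takes the constant presheaf at $\yon W$ to $\pi^*D_W$. It therefore commutes with the actions by $(-)\times\yon W$ and $(-)\times\pi^*D_W$. Passing to right adjoints makes it a lax map of actions, with constraints
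$$\rho_\C(G^{\yon W})\longrightarrow(\rho_\C G)^{\pi^*D_W}.$$
By Lemma~\ref{internal}, the fibre of this map over $N$ is the canonical map $\rho(G(N)^{\yon W})\to(\rho\,G(N))^{D_W}$. If $G=\uC(-,M)$, then $G(N)$ is a coproduct of objects of $\cat F$, because $\C$ is formally smooth and has negatives. So the constraint is invertible by Proposition~\ref{powers}, and $\iota$ is a tangent functor.

A finite product preserved by every $T^W$ is preserved by $\C\to\cat P$, and hence by $\iota$. Finally, Lemmas~\ref{internal} and \ref{yoneda} give $\Map(\iota N\times\pi^*B,F)\simeq\Map(B,F(N))$. So the objects $\iota N\times\pi^*\Spec A$ jointly detect equivalences, and in a presentable $\infty$-category such a set generates under colimits.
\end{proof}

\subsection{Partial maps}
It remains to compare $\E(\C)$ with the cocompletion of Garner and Lin. For a small $\M$-category $\C$, this is the $\M$-category $\mathsf{PSh}_\M(\C)$ of presheaves of sets. Its $\M$-maps are the pullbacks of $1\to\Omega_\M$, where $\Omega_\M(N)=\Sub_\M(N)$. One of their descriptions of a \emph{cocomplete} $\M$-category is that colimits exist and are stable under pullback along $\M$-maps, and that $\Sub_\M$ takes colimits to limits \cite[\S3.2]{GL}. We use the same definition for $\infty$-categories. The space of \emph{partial maps} from $X$ to $Y$ is the coproduct of the spaces $\Map(X',Y)$ over all $X'\in\Sub_\M(X)$.

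\begin{Thm}[Tangent cocompletion of $\M$-categories]\label{partial}
Let $\C$ be a small formally smooth tangent $\M$-category with negatives. Then $\E(\C)$ is a cocomplete tangent $\M$-category with an $\M$-subobject classifier, in such a way that:
\begin{enumerate}[label=(\arabic*)]
\item $\iota$ preserves $\M$-maps and their pullbacks, and is fully faithful on partial maps;
\item there is a left exact localisation $r\colon\E(\C)\to\Fun(\C^\op,\Sp)$ for which $r\iota$ is the Yoneda embedding;
\item the right adjoint $c$ of $r$ embeds $\mathsf{PSh}_\M(\C)$ fully in $\E(\C)$ and is bijective on $\M$-subobjects, and its values have trivial tangent bundles.
\end{enumerate}
\end{Thm}
\begin{proof}
The simplicial space $\Gamma\CC$ is the nerve of $\C$, and right fibrations over it are presheaves of spaces on $\C$ \cite{BdB}. Let $r$ apply $\Gamma$ in each degree. Then $r$ is left exact, and $r\iota$ is the Yoneda embedding $Y$. Since $\Gamma$ is left adjoint to the constant functor, $r$ has the right adjoint $cG=G\times_{\Gamma\CC}\CC$, and $rc\simeq1$. This proves (2). We have $r\pi^*D_W\simeq1$, so by adjointness $T^WcG\to cG$ is an equivalence for every $G$.

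Subobjects of a presheaf of spaces $G$ are the same as subobjects of $\pi_0G$. So the pullbacks of $1\to\Omega_\M$ in $\Fun(\C^\op,\Sp)$ form a class $\M'$ of monics which is closed under composition and classified by $\Omega_\M$. Define the $\M$-maps of $\E(\C)$ to be the pullbacks of $1\to c\Omega_\M$. As $r$ is left exact and $rc\simeq1$, a map $m$ is an $\M$-map if and only if $rm\in\M'$ and the naturality square of the unit $1\Rightarrow cr$ at $m$ is a pullback. It follows that $\M$-maps are closed under composition, and that
\begin{equation}\label{classify}
\Sub_\M(F)\cong\Sub_{\M'}(rF)\cong\Map(rF,\Omega_\M)\cong\Map(F,c\Omega_\M).
\end{equation}
So $\Sub_\M$ takes colimits to limits. Colimits in an $\infty$-topos are universal, so $\E(\C)$ is a cocomplete $\M$-category. Taking $F=cG$ in \eqref{classify} completes the proof of (3).

Each $T^W$ preserves pullbacks, and $T^Wc\Omega_\M\simeq c\Omega_\M$. Applying $T^W$ to the square classifying an $\M$-map $m$ therefore shows that $T^Wm$ is the pullback of $m$ along the projection. So $\E(\C)$ is a tangent $\M$-category.

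For (1), taking $F=\iota N$ in \eqref{classify} gives $\Sub_\M(\iota N)\cong\Sub_\M(N)$, naturally in $N$. The subobject corresponding to $m\colon N'\to N$ is $\iota N\times_{cYN}cYN'$. Its fibre over an object $L$ consists of those summands of $\rho\uC(L,N)$ which are indexed by maps $L\to N$ factoring through $m$. Since $T^WN'=N'\times_NT^WN$, these summands make up $\rho\uC(L,N')$. So the subobject is $\iota m$. Thus $\iota$ induces natural bijections on $\M$-subobjects, and so preserves $\M$-maps and their pullbacks. As $\iota$ is fully faithful, it is also fully faithful on partial maps.
\end{proof}

We say that a differential restriction category has negatives if, for each map $f$, there is a map $g$ with $\bar g=\bar f$ and $f+g=0\bar f$.

\begin{Cor}[Tangent cocompletion of differential restriction categories]
Let $\cat X$ be a small differential restriction category, and let $\C$ be the tangent $\M$-category of Examples~\ref{examples}(1). Then $\C$ has a fully faithful tangent functor to a tangent $\infty$-topos if and only if $\cat X$ has negatives. In that case $\cat X$ embeds fully in the partial maps of the cocomplete tangent $\M$-category $\E(\C)$, preserving restrictions and tangent structure.
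\end{Cor}
\begin{proof}
By Examples~\ref{examples}(1), $\C$ is formally smooth, and it has negatives exactly when $\cat X$ does. Also, $\cat X$ is a full subcategory of the partial maps of $\C$. Now apply Theorems~\ref{embed} and \ref{partial}.
\end{proof}

For example, smooth manifolds and their partial smooth maps lie in an $\infty$-topos in which every object, including every colimit and every mapping object, has a tangent bundle. Polynomial maps with integer coefficients also embed in a tangent $\infty$-topos, whereas polynomial maps with natural number coefficients embed in none.

\end{document}
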